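\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\CLSI}{C_{\mathsf{LSI}}}
\newcommand{\mc}{\mathcal}
\newcommand{\mmid}{\,\|\,}
\newcommand{\deq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Triangular Coupling for the Mean-Field Stationary Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two principal theorems in the work of Kook, Zhang, Chewi, Erdogdu and Li on mean-field sampling: sharp propagation of chaos at stationarity, and a log-Sobolev inequality that is uniform in the number $N$ of particles. Both follow from the Knothe--Rosenblatt coupling. The first proof is a single recursion with a constant coefficient, and needs no bootstrap or moment estimate for the particle system. The second replaces one particle at a time, and needs no heat flow, propagation of chaos, or tightening of a defective inequality. The conclusions are stronger than the original ones. The $k$-particle marginal in dimension $d$ has relative entropy at most $dk^2/N^2$, and the log-Sobolev constant is at most $1+\mc O(1/N)$ times that of the one-particle conditional laws, with no dependence on $d$.
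\end{abstract}

\section{Introduction}

A minimizer $\pi$ of an entropy-regularized energy
\[
  \mc E(\nu)=\mc F(\nu)+\frac{\sigma^2}{2}\int\log\nu\,\D\nu
\]
is known only through a fixed-point equation when $\mc F$ contains an interaction. The associated system of $N$ particles has an explicit stationary distribution $\mu^{1:N}$. Kook, Zhang, Chewi, Erdogdu and Li~\cite{KZC} proposed to run a standard sampler on $\mu^{1:N}$ and keep a few particles. This raises two questions. \textbf{(1)} How close is the marginal $\mu^{1:k}$ to $\pi^{\otimes k}$? \textbf{(2)} Does $\mu^{1:N}$ satisfy a log-Sobolev inequality (LSI) uniformly in $N$?

Their paper has a principal result for each. The first is the sharp bound $\KL(\mu^{1:k}\mmid\pi^{\otimes k})=\widetilde{\mc O}(dk^2/N^2)$ for weak pairwise interactions~\cite[Theorem~3]{KZC}. The second, announced in their abstract, is a uniform LSI for convex $\mc F$~\cite[Lemma~9 and Corollary~25]{KZC}. We prove both, under the same hypotheses, by transporting the particles one after another. We do not revisit the two bounds of order $k/N$ in that paper, which concern other hypotheses.

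\subsection{Contributions and Organization}

\paragraph{Sharp propagation of chaos in one pass.}
The obstacle in earlier proofs is a sum of $k-1$ correlated forces acting on one particle. Its cross terms are first bounded crudely, which gives the rate $k^3/N^2$. That rate is then fed back into the cross terms, and the hierarchy is solved again. We replace each particle by its image under the optimal map from its conditional law to $\pi$. The images are i.i.d., so the cross terms vanish. For $J_k^2=\FI(\mu^{1:k}\mmid\pi^{\otimes k})/k$, the result is
\[
  J_k\le \text{const}\cdot\frac{\sqrt{k-1}}{N-1}+\theta J_{k+1}\,,\qquad\theta<1\,,
\]
and a geometric series proves Theorem~\ref{thm:chaos}.

\paragraph{A direct proof of the uniform LSI.}
Couple $X\sim\nu$ with $Y\sim\mu^{1:N}$ in the same way. We compare replacing all of $X$ by $Y$ with the $N$ operations that replace a single $X^i$ by $Y^i$. The chain rule compares the entropies, and convexity compares the energies up to $\mc O(\norm{X-Y}^2/N)$. Talagrand's inequality for one particle absorbs this error. This proves Theorem~\ref{thm:lsi}, with no additive defect at any stage and no reference to $\pi$.

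\medskip
The coupling and all the classical facts we use are in \S\ref{sec:background}. The results are stated in \S\ref{sec:results} and illustrated in \S\ref{sec:sampling}. The two proofs, in \S\ref{app:chaos} and \S\ref{app:lsi}, can be read independently.

\subsection{Related Work}

\paragraph{Sharp propagation of chaos.}
The rate $k^2/N^2$ for Gibbs measures is due to Lacker~\cite{Lac}, whose proof is the closest to ours. The quantities $J_k$, the identity~\eqref{eq:score}, the comparison of level $k$ with level $k+1$, and the threshold $\theta<1$ all come from that paper, and its bound has no logarithm. It uses the two passes described above, and its constant involves a moment under $\mu^{1:2}$ that must be estimated separately. Our coupling removes both the second pass and this estimate. The proof in~\cite{KZC} follows the entropy hierarchy of~\cite{LL}; it also takes two passes, and must control products of $k$-dependent coefficients. The two passes persist in the recent dynamical results of~\cite{AL}. Ren and Wang~\cite{RW} go beyond weak interactions with a hierarchy of conditional entropies, using a non-linear LSI and transport inequalities for the conditional laws. Like them, we apply the LSI to one particle given its predecessors. R\'enyi divergences are treated in~\cite{Zha}.

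\paragraph{Uniform log-Sobolev inequalities.}
The proof in~\cite{KZC} extends propagation of chaos to non-exchangeable systems, deduces covariance bounds for all Gaussian tilts of $\mu^{1:N}$, and integrates them along a reverse heat flow. Its constant is doubly exponential. Chewi, Nitanda and Zhang~\cite{CNZ} refine this route to a single exponential. Wang~\cite{Wan} combines a uniform Poincar\'e inequality, a defective LSI based on~\cite{CRW}, and a tightening argument. Our Lemma~\ref{lem:energy} is a finite-difference form of the use of convexity in his Poincar\'e step. For general functionals, the constants in all three works depend on $d$. More recent results address non-convex energies. Monmarch\'e~\cite{Mon} uses Wang's theorem as an input. Delgadino, Gvalani and Rosenzweig~\cite{DGR} find the limiting constant for pairwise interactions on the torus, through a defective LSI and a compactness argument.

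\paragraph{Triangular couplings.}
The coupling goes back to Rosenblatt and Knothe~\cite{Ros,Kno}, and it underlies the tensorization of transport inequalities~\cite{Tal}. Comparison with i.i.d.\ particles is the classical approach to propagation of chaos~\cite{Szn}. Ascolani, Lavenant and Zanella~\cite{ALZ} used the additive behavior of entropy under triangular maps to prove approximate tensorization for strongly log-concave measures. Our inequality~\eqref{eq:entropy} is a form of their observation. What we add is the absorption step~\eqref{eq:absorb}, which dispenses with log-concavity. Earlier criteria that pass from conditional LSIs to a joint one~\cite{OR,Mar} require the mixed derivatives of the potential to be small, whereas we need only a one-sided bound.

\section{Background and Notation}\label{sec:background}

We write $\mc P_2$ for the probability measures with finite second moment, and identify a measure with its density. The Euclidean norm is $\norm\cdot$, and $\norm Z_2\deq(\E\norm Z^2)^{1/2}$ for a random vector $Z$. For $x=x^{1:N}\in\R^{d\times N}$, the symbols $x^{<i}$, $x^{>i}$ and $x^{-i}$ denote the particles before $i$, after $i$, and other than $i$. Conditional laws of the $i$-th particle are written $\mu^{i|<i}$ and $\mu^{i|-i}$. The $p$-Wasserstein distance is $\mc W_p$.

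Let $\KL(\nu\mmid\mu)\deq\E_\nu\log\frac\nu\mu$ and $\FI(\nu\mmid\mu)\deq\E_\nu\norm{\nabla\log\frac\nu\mu}^2$. A measure $\mu$ on $\R^n$ satisfies an LSI with constant $C$ if
\begin{equation}\label{eq:lsi}\tag{LSI}
  \KL(\nu\mmid\mu)\le\frac C2\,\FI(\nu\mmid\mu)\qquad\text{for all }\nu\,.
\end{equation}
The best constant is $\CLSI(\mu)$. By truncation, it suffices to check~\eqref{eq:lsi} when $\nu/\mu$ is bounded. By the Otto--Villani theorem~\cite{OV}, \eqref{eq:lsi} implies Talagrand's inequality
\begin{equation}\label{eq:ti}\tag{TI}
  \mc W_2^2(\nu,\mu)\le 2C\,\KL(\nu\mmid\mu)\,.
\end{equation}
For $Z\sim\mu$, it also gives $\E\norm{Z-\E Z}^2\le Cn$ (Poincar\'e) and $\E\exp(c\norm Z^2)<\infty$ for $c<1/(2C)$ (Herbst); see~\cite[\S5.1 and \S5.4]{BGL}. If $-\log\mu$ is $\alpha$-strongly convex, not necessarily smooth, then $\CLSI(\mu)\le1/\alpha$ (Bakry--\'Emery; see~\cite{BL}). Adding a bounded function $u$ to $-\log\mu$ multiplies $\CLSI$ by at most $\exp(\sup u-\inf u)$ (Holley--Stroock~\cite{HS}).

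\subsection{The Stationary Distributions}

\paragraph{The pairwise setting.}
Given $V,W:\R^d\to\R$ with $W$ even, and $N\ge2$, let $\pi\in\mc P_2$ and $\mu^{1:N}$ satisfy
\begin{equation}\label{eq:pairwise}
\begin{split}
  \pi(x)&\propto\exp\Bigl(-\frac2{\sigma^2}\,V(x)-\frac2{\sigma^2}\int W(x-z)\,\pi(\D z)\Bigr)\,,\\
  \mu^{1:N}(x)&\propto\exp\Bigl(-\frac2{\sigma^2}\sum_iV(x^i)-\frac2{\sigma^2(N-1)}\sum_{i<j}W(x^i-x^j)\Bigr)\,.
\end{split}
\end{equation}
The measure $\mu^{1:N}$ is exchangeable, and $\mu^{1:k}$ is the law of its first $k$ particles.

\paragraph{The general setting.}
Here $\mc F(\nu)=\mc F_0(\nu)+\frac\lambda2\int\norm\cdot^2\,\D\nu$, and
\begin{equation}\label{eq:general}
  \mu^{1:N}(x)\propto\exp\Bigl(-\frac{2N}{\sigma^2}\,\mc F_0(\rho_x)-\frac\lambda{\sigma^2}\,\norm x^2\Bigr)\,,\qquad\rho_x\deq\frac1N\sum_{i=1}^N\delta_{x^i}\,.
\end{equation}
The functional $\mc F_0:\mc P_2(\R^d)\to\R$ has a first variation $\delta\mc F_0(\nu,\cdot)\in C^1$, so that for $\nu_t=(1-t)\,\nu_0+t\,\nu_1$,
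\begin{equation}\label{eq:variation}
  \frac{\D}{\D t}\,\mc F_0(\nu_t)=\int\delta\mc F_0(\nu_t,\cdot)\,\D(\nu_1-\nu_0)\,.
\end{equation}
Its Wasserstein gradient is $\nabla_{\mc W_2}\mc F_0\deq\nabla\delta\mc F_0$. As in the proofs of~\cite{KZC}, hypotheses on $\mc F_0$ apply on all of $\mc P_2$, including empirical measures.

\subsection{The Triangular Coupling}\label{sec:coupling}

We use the theorems of Brenier and Knott--Smith~\cite[Theorem~2.12]{Vil03}. An absolutely continuous measure in $\mc P_2(\R^d)$ can be pushed to any measure in $\mc P_2(\R^d)$ by the gradient of a convex function, called the Brenier map. Any coupling of measures in $\mc P_2(\R^d)$ that is concentrated on the graph of such a gradient is optimal for $\mc W_2$.

Let $\nu,\mu\in\mc P_2(\R^{d\times N})$ have densities, and let $X\sim\nu$. For $i=1,\dots,N$ in turn, let $Y^i$ be the image of $X^i$ under the Brenier map from $\nu^{i|<i}(\cdot\mid X^{<i})$ to $\mu^{i|<i}(\cdot\mid Y^{<i})$. These maps can be chosen jointly measurable, by disintegrating a measurable selection of optimal plans~\cite[Corollary~5.22]{Vil09}. We call $(X,Y)$ the \emph{triangular coupling from $\nu$ to $\mu$}. It has two properties.
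\begin{itemize}
\item[(T1)] $Y^i$ is a function of $X^{1:i}$, and its law given $X^{<i}$ is $\mu^{i|<i}(\cdot\mid Y^{<i})$. In particular, $Y\sim\mu$.
\item[(T2)] Given $X^{<i}$, the pair $(X^i,Y^i)$ is an optimal coupling of its two conditional marginals. The same is true given $X^{-i}$.
\end{itemize}
Property (T1) holds by construction. For (T2), note that either conditioning fixes the convex function whose gradient sends $X^i$ to $Y^i$.

\section{Technical Ingredients}\label{sec:results}

\subsection{Bias Control in the Pairwise Setting}

The following are Assumptions 1--3 of~\cite{KZC}. The third is written there as $1/(2\theta^2)\ge3$.

\begin{assumption}\label{as:smooth}
The gradients $\nabla V$ and $\nabla W$ are Lipschitz, with constants $\beta_V$ and $\beta_W$.
\end{assumption}
\begin{assumption}\label{as:pi}
The constant $\CLSI(\pi)$ is finite.
\end{assumption}
\begin{assumption}\label{as:weak}
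The interaction strength $\theta\deq2\beta_W\CLSI(\pi)/\sigma^2$ is at most $1/\sqrt6$.
\end{assumption}

\begin{theorem}[Sharp Propagation of Chaos]\label{thm:chaos}
Under Assumptions~\ref{as:smooth}--\ref{as:weak}, the measures~\eqref{eq:pairwise} satisfy, for all $N\ge2$ and $1\le k\le N$,
\[
  \KL(\mu^{1:k}\mmid\pi^{\otimes k})\le\frac{dk^2}{N^2}\,.
\]
More generally, if Assumption~\ref{as:weak} is relaxed to $\theta<1$, then with $r\deq\theta/(1-\theta)$,
\begin{equation}\label{eq:chaos}
  \KL(\mu^{1:k}\mmid\pi^{\otimes k})\le\frac{\CLSI(\pi)}2\,\FI(\mu^{1:k}\mmid\pi^{\otimes k})\le\frac{r^2}2\,\frac{dk\,(k-1+r)}{(N-1)^2}\,.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~3]{KZC}, which asserts $\widetilde{\mc O}(dk^2/N^2)$ for $N\ge100$. In particular, $N>k\sqrt d/\varepsilon$ makes the divergence less than $\varepsilon^2$.

\subsection{Isoperimetry in the General Setting}

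The next three are Assumptions 5, 6 and 8 of~\cite{KZC}.

\begin{assumption}\label{as:convex}
The function $t\mapsto\mc F_0((1-t)\,\nu_0+t\,\nu_1)$ is convex on $[0,1]$ for all $\nu_0,\nu_1$.
\end{assumption}
\begin{assumption}\label{as:lip}
For all $\nu,\nu',x,y$, we have $\norm{\nabla_{\mc W_2}\mc F_0(\nu,x)-\nabla_{\mc W_2}\mc F_0(\nu',y)}\le\beta\,(\norm{x-y}+\mc W_1(\nu,\nu'))$.
\end{assumption}
\begin{assumption}\label{as:bounded}
For all $\nu,x$, we have $\norm{\nabla_{\mc W_2}\mc F_0(\nu,x)}\le B$.
\end{assumption}

The first two reduce the LSI for $N$ particles to the LSI for one. The third supplies the one-particle constant.

\begin{theorem}[From One Particle to $N$]\label{thm:lsi}
Let Assumptions~\ref{as:convex} and~\ref{as:lip} hold. Suppose that the measure $\mu^{1:N}$ in~\eqref{eq:general} belongs to $\mc P_2$, and that all of its conditional laws $\mu^{i|-i}(\cdot\mid x^{-i})$ satisfy~\eqref{eq:lsi} with constant $C$. Then, for $N>2\beta C/\sigma^2$,
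\[
  \CLSI(\mu^{1:N})\le\Bigl(\frac1C-\frac{2\beta}{\sigma^2N}\Bigr)^{-1}\,.
\]
\end{theorem}

\begin{corollary}[Uniform LSI]\label{cor:lsi}
Under Assumptions~\ref{as:convex}--\ref{as:bounded}, with $\lambda>0$,
\[
  \CLSI(\mu^{1:N})\le\frac{2\sigma^2}\lambda\exp\Bigl(\frac{2B^2}{\lambda\sigma^2}\Bigr)\qquad\text{whenever}\qquad N\ge\frac{4\beta}\lambda\exp\Bigl(\frac{2B^2}{\lambda\sigma^2}\Bigr)\,.
\]
Moreover, $\sup_{N\ge1}\CLSI(\mu^{1:N})$ is bounded in terms of $B$, $\beta$, $\lambda$ and $\sigma$ alone.
\end{corollary}

This contains~\cite[Corollary~25]{KZC}, which under the same assumptions reads
\[
  \CLSI(\mu^{1:N})\lesssim\frac{\sigma^2}\lambda\exp\Bigl(\mc O\Bigl(\frac{B^2}{\lambda\sigma^2}+\frac{\beta d}\lambda\exp\frac{16B^2}{\lambda\sigma^2}\Bigr)\Bigr)\qquad\text{for}\qquad N\gtrsim\frac{\beta d}\lambda\exp\frac{8B^2}{\lambda\sigma^2}\,.
\]

\section{Consequences for Sampling}\label{sec:sampling}

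\subsection{Pairwise Setting}

Suppose a sampler returns a configuration with law $\hat\mu^{1:N}$, and let $\hat\mu$ be the law of a uniformly chosen particle from it. The triangle inequality, \eqref{eq:ti} and Theorem~\ref{thm:chaos} give
\[
  \mc W_2(\hat\mu,\pi)\le\frac{\mc W_2(\hat\mu^{1:N},\mu^{1:N})}{\sqrt N}+\frac{\sqrt{2\CLSI(\pi)\,d}}N\,.
\]
This is the estimate behind the choice $N\asymp\sqrt d/\varepsilon$ in~\cite[Table~1]{KZC}. The Gaussian example of~\cite{Lac,KZC} shows that the leading constant in~\eqref{eq:chaos} is optimal for the Fisher information.

\begin{example}[Gaussian Case]
Take $\sigma^2=2$, $V=\frac a2\norm\cdot^2$ and $W=\frac b2\norm\cdot^2$ with $a,b>0$. Then $\pi=\mc N(0,I/(a+b))$ and $r=b/a$. Put $s=(1+\frac\theta{N-1})^{-1}$. The covariance of $\mu^{1:k}$, multiplied by $a+b$, has $d(k-1)$ eigenvalues equal to $s$ and $d$ equal to $s+\frac kN(1+r-s)$. The middle term of~\eqref{eq:chaos} is the sum of $(t-1)^2/(2t)$ over these eigenvalues $t$. As $k\to\infty$ and $k/N\to0$, it is asymptotic to $r^2dk^2/(2N^2)$, and so is our bound.
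\end{example}

\subsection{General Setting}

The cost of sampling from~\eqref{eq:general} depends on the ratio $\beta\CLSI(\mu^{1:N})/\sigma^2$. For large $N$, Corollary~\ref{cor:lsi} bounds it by $\frac{2\beta}\lambda\exp(\frac{2B^2}{\lambda\sigma^2})$ in every dimension. This covers the two-layer networks of~\cite[\S4.2]{KZC}. The exponential comes only from the one-particle constant, and the passage to $N$ particles cannot be improved.

\begin{example}[Equality in Theorem~\ref{thm:lsi}]
Let $\mc F_0(\nu)=\frac\beta2\norm{\int x\,\nu(\D x)}^2$, $\lambda>0$ and $N\ge2$. Then $\mu^{1:N}$ is Gaussian. Its conditional laws have precision $1/C=\frac2{\sigma^2}(\lambda+\frac\beta N)$. The smallest eigenvalue of its precision matrix is $\frac{2\lambda}{\sigma^2}=\frac1C-\frac{2\beta}{\sigma^2N}$.
\end{example}

\section{Conclusion}

One coupling controls both the bias and the isoperimetry of the particle approximation. The longer arguments do give some conclusions that ours do not. The heat flow in~\cite{KZC,CNZ} produces a Lipschitz transport map from the Gaussian, and the constant in~\cite{CNZ} is singly exponential even for small $N$. The method of~\cite{RW} reaches strong convex interactions. It would be interesting to know whether a triangular coupling gives sharp propagation of chaos in that regime too.

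\appendix

\section{Control of the Finite-Particle Error}\label{app:chaos}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Put $U\deq2W/\sigma^2$, $L\deq2\beta_W/\sigma^2$ and $C\deq\CLSI(\pi)$, so that $\theta=LC<1$. The centered force
\[
  g(x,y)\deq\nabla U(x-y)-\int\nabla U(x-z)\,\pi(\D z)
\]
is $L$-Lipschitz in $y$. For $Z\sim\pi$ and every $x$, it satisfies
\begin{equation}\label{eq:force}
  \E\,g(x,Z)=0\,,\qquad\E\norm{g(x,Z)}^2\le\E\norm{g(x,Z)-g(x,\E Z)}^2\le L^2Cd\,.
\end{equation}

Let $X\sim\mu^{1:N}$ and $f_k\deq\mu^{1:k}/\pi^{\otimes k}$, with $f_0\deq1$. Differentiating $f_k=\int f_N\,\D\pi^{\otimes(N-k)}$ and using~\eqref{eq:pairwise} gives
\begin{equation}\label{eq:score}
  -\nabla_{x^1}\log f_k(X^{1:k})=\frac1{N-1}\sum_{j=2}^N\E[g(X^1,X^j)\mid X^{1:k}]\,.
\end{equation}
(Lemma~\ref{lem:integrability} justifies the differentiation and shows that $\mu^{1:N}\in\mc P_2$.) Let $J_k<\infty$ be the $L^2$ norm of~\eqref{eq:score}, and set $J_k\deq J_N$ for $k>N$. By Jensen's inequality, $J_k$ is non-decreasing in $k$. By exchangeability, $\FI(\mu^{1:k}\mmid\pi^{\otimes k})=kJ_k^2$ for $k\le N$.

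\medskip\noindent\textbf{Coupling.}
Let $(X,Y)$ be the triangular coupling from $\mu^{1:N}$ to $\pi^{\otimes N}$. For $2\le j\le N$, write
\[
  g(X^1,X^j)=\xi_j+\Delta_j\,,\qquad\xi_j\deq g(X^1,Y^j)\,.
\]
By (T1) and~\eqref{eq:force}, $\xi_j$ is a function of $X^{1:j}$ with $\E[\xi_j\mid X^{<j}]=0$ and $\norm{\xi_j}_2^2\le L^2Cd$. In particular, the $\xi_j$ are orthogonal. The law of $X^j$ given $X^{<j}$ has density $f_j/f_{j-1}$ with respect to $\pi$. Hence (T2), \eqref{eq:ti} and~\eqref{eq:lsi} give
\[
  \norm{X^j-Y^j}_2^2=\E\,\mc W_2^2(\mu^{j|<j},\pi)\le C^2\,\E\norm{\nabla_{x^j}\log f_j(X^{1:j})}^2=C^2J_j^2\,,
\]
and therefore $\norm{\Delta_j}_2\le\theta J_j$.

\medskip\noindent\textbf{Recursion.}
In the sum in~\eqref{eq:score}, a term with $j\le k$ equals $\xi_j+\Delta_j$. By exchangeability, a term with $j>k$ equals
\[
  \E[g(X^1,X^{k+1})\mid X^{1:k}]=\E[\Delta_{k+1}\mid X^{1:k}]\,.
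\]
So the sum is $\xi_2+\dots+\xi_k$ plus $N-1$ terms, each of $L^2$ norm at most $\theta J_{k+1}$. Thus
\begin{equation}\label{eq:recursion}
  J_k\le\frac{L\sqrt{Cd}}{N-1}\,\sqrt{k-1}+\theta J_{k+1}\,.
\end{equation}
The case $k=N$ implies~\eqref{eq:recursion} for $k>N$ as well. Since $(J_k)$ is bounded, we may iterate to get
\[
  J_k\le\frac{L\sqrt{Cd}}{N-1}\sum_{m\ge0}\theta^m\sqrt{k-1+m}\le\frac{L\sqrt{Cd}}{N-1}\,\frac{\sqrt{k-1+r}}{1-\theta}\,.
\]
The last step is Jensen's inequality for the geometric law $(1-\theta)\,\theta^m$, whose mean is $r$. Squaring and multiplying by $Ck/2$ gives the second inequality of~\eqref{eq:chaos}. The first is the tensorization of~\eqref{eq:lsi}.

Finally, $\theta\le1/\sqrt6$ implies $r^2<1/2$. The bound is then at most $dk^2/(4(N-1)^2)\le dk^2/N^2$.
\end{proof}

\section{Isoperimetry of the Stationary Distribution}\label{app:lsi}

For $x,y\in\R^{d\times N}$, let $x^{i\gets y}\deq(x^{<i},y^i,x^{>i})$. Write $\mu^{1:N}=\exp(-H)$, with the normalization included in $H$. The property of $H$ that drives the proof is
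\begin{equation}\label{eq:energy}
  \sum_{i=1}^N\bigl[H(x^{i\gets y})-H(x)\bigr]\le H(y)-H(x)+\frac\gamma2\,\norm{x-y}^2\qquad\text{for all }x,y\,.
\end{equation}

\subsection{Replacing One Particle at a Time}

\begin{lemma}\label{lem:tensor}
Let $\mu=\exp(-H)\in\mc P_2(\R^{d\times N})$, where $H$ is continuous, grows at most quadratically, and satisfies~\eqref{eq:energy} with $\gamma\ge0$. Suppose that every $\mu^{i|-i}(\cdot\mid x^{-i})$ satisfies~\eqref{eq:lsi} with constant $C$, and that $\gamma C<1$. Then $\CLSI(\mu)\le C/(1-\gamma C)$.
\end{lemma}

\begin{proof}
Let $\nu/\mu$ be bounded, let $(X,Y)$ be the triangular coupling from $\nu$ to $\mu$, and let $\nu_i$ be the law of $X^{i\gets Y}$. Write $h$ for differential entropy, $h(Z)=-\int p\log p$ when $Z\sim p$. Both $X$ and $Y$ have finite second moment and finite entropy, so all their marginal and conditional entropies are finite.

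\medskip\noindent\textbf{Entropy.}
By the chain rule,
\begin{align*}
  h(X^{i\gets Y})&=h(X^{<i})+h(Y^i\mid X^{<i})+h(X^{>i}\mid X^{<i},Y^i)\\
  &\ge h(X^{<i})+h(Y^i\mid Y^{<i})+h(X^{>i}\mid X^{1:i})\\
  &=h(X)+h(Y^i\mid Y^{<i})-h(X^i\mid X^{<i})\,.
\end{align*}
The second line uses (T1) twice. The law of $Y^i$ given $X^{<i}$ is its law given $Y^{<i}$. Also, $(X^{<i},Y^i)$ is a function of $X^{1:i}$, and further conditioning reduces entropy. Summing over $i$,
\begin{equation}\label{eq:entropy}
  \sum_{i=1}^N\bigl[h(X^{i\gets Y})-h(X)\bigr]\ge h(Y)-h(X)\,.
\end{equation}
Now $\KL(\operatorname{law}(Z)\mmid\mu)=\E H(Z)-h(Z)$, and this vanishes for $Z=Y$. Evaluate~\eqref{eq:energy} at $(X,Y)$, take expectations, and subtract~\eqref{eq:entropy}. All terms are finite, and rearranging gives
\begin{equation}\label{eq:compare}
  \KL(\nu\mmid\mu)\le\sum_{i=1}^N\Bigl[\KL(\nu\mmid\mu)-\KL(\nu_i\mmid\mu)+\frac\gamma2\,\norm{X^i-Y^i}_2^2\Bigr]\,.
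\end{equation}

\medskip\noindent\textbf{Absorbing the error.}
With all conditional laws evaluated at $X^{-i}$, define $a_i,b_i\ge0$ by
\[
  a_i^2\deq\E\,\KL(\nu^{i|-i}\mmid\mu^{i|-i})\,,\qquad b_i^2\deq\E\,\KL(\nu_i^{i|-i}\mmid\mu^{i|-i})\,.
\]
The measures $\nu$ and $\nu_i$ have the same marginal on $x^{-i}$. By the chain rule, $\KL(\nu\mmid\mu)-\KL(\nu_i\mmid\mu)=a_i^2-b_i^2$. By (T2), the triangle inequality through $\mu^{i|-i}$, and~\eqref{eq:ti},
\[
  \norm{X^i-Y^i}_2=\bigl(\E\,\mc W_2^2(\nu^{i|-i},\nu_i^{i|-i})\bigr)^{1/2}\le\sqrt{2C}\,(a_i+b_i)\,.
\]
With $s_i\deq a_i+b_i$, the $i$-th term of~\eqref{eq:compare} is therefore at most
\begin{equation}\label{eq:absorb}
  a_i^2-b_i^2+\gamma Cs_i^2=2a_is_i-(1-\gamma C)\,s_i^2\le\frac{a_i^2}{1-\gamma C}\,.
\end{equation}
The conditional LSI gives $a_i^2\le\frac C2\,\E_\nu\norm{\nabla_{x^i}\log\frac\nu\mu}^2$. Summing over $i$ yields $\KL(\nu\mmid\mu)\le\frac{C}{2\,(1-\gamma C)}\,\FI(\nu\mmid\mu)$.
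\end{proof}

\subsection{Convex Energies}

\begin{lemma}\label{lem:energy}
Under Assumptions~\ref{as:convex} and~\ref{as:lip}, the potential $H$ of~\eqref{eq:general} satisfies~\eqref{eq:energy} with $\gamma=2\beta/(\sigma^2N)$.
\end{lemma}

\begin{proof}
The term $\lambda\norm x^2/\sigma^2$ is a sum over particles, so it contributes equally to both sides. For the other term, fix $i$ and put $\nu_t\deq(1-t)\,\rho_x+t\,\rho_{x^{i\gets y}}$. By~\eqref{eq:variation},
\begin{equation}\label{eq:one-move}
  N\,\bigl[\mc F_0(\rho_{x^{i\gets y}})-\mc F_0(\rho_x)\bigr]=\int_0^1\bigl[\delta\mc F_0(\nu_t,y^i)-\delta\mc F_0(\nu_t,x^i)\bigr]\,\D t\,.
\end{equation}
By Assumption~\ref{as:lip}, the function $\delta\mc F_0(\nu_t,\cdot)-\delta\mc F_0(\rho_x,\cdot)$ is Lipschitz with constant $\beta\,\mc W_1(\nu_t,\rho_x)\le\beta t\,\norm{x^i-y^i}/N$. So~\eqref{eq:one-move} is at most
\[
  \delta\mc F_0(\rho_x,y^i)-\delta\mc F_0(\rho_x,x^i)+\frac\beta{2N}\,\norm{x^i-y^i}^2\,.
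\]
Summed over $i$, the first two terms give $N\int\delta\mc F_0(\rho_x,\cdot)\,\D(\rho_y-\rho_x)$. By convexity, this is at most $N\,[\mc F_0(\rho_y)-\mc F_0(\rho_x)]$. Multiplying by $2/\sigma^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
By~\eqref{eq:one-move} and Assumption~\ref{as:lip}, $H$ is locally Lipschitz and grows at most quadratically. Apply Lemmas~\ref{lem:tensor} and~\ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lsi}]
Put $\alpha\deq2\lambda/\sigma^2$ and $\ell\deq2B/\sigma^2$. By~\eqref{eq:one-move} and Assumption~\ref{as:bounded}, $H-\frac\alpha2\norm\cdot^2$ is $\ell$-Lipschitz in each particle. Hence $\mu^{1:N}\in\mc P_2$. By Lemma~\ref{lem:one-particle}, its conditional laws satisfy~\eqref{eq:lsi} with
\[
  C=\frac2\alpha\exp\Bigl(\frac{\ell^2}\alpha\Bigr)=\frac{\sigma^2}\lambda\exp\Bigl(\frac{2B^2}{\lambda\sigma^2}\Bigr)\,.
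\]
For $N\ge N_0\deq4\beta C/\sigma^2$, Theorem~\ref{thm:lsi} gives $\CLSI(\mu^{1:N})\le2C$, which is the first claim. For $N<N_0$, Lemma~\ref{lem:one-particle} applies on $\R^{d\times N}$ with Lipschitz constant $\ell\sqrt N$, and gives $\CLSI(\mu^{1:N})\le\frac2\alpha\exp(N_0\ell^2/\alpha)$.
\end{proof}

\section{Additional Technical Lemmas}

The first lemma verifies the qualitative integrability that is implicit in~\cite{KZC}. No constant from it enters our bounds. We use the notation of \S\ref{app:chaos}.

\begin{lemma}\label{lem:integrability}
Under Assumptions~\ref{as:smooth} and~\ref{as:pi} with $\theta<1$, the measure $\mu^{1:N}$ in~\eqref{eq:pairwise} is normalizable and has all moments. Moreover, $\int f_N\,\D\pi^{\otimes(N-k)}$ can be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Let $Z,Z'\sim\pi$ be independent, let $m\deq\E\norm Z$, and set
\[
  \bar U(x,y)\deq\E\bigl[U(x-y)-U(x-Z')-U(Z-y)+U(Z-Z')\bigr]\,.
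\]
Since $\nabla U$ is $L$-Lipschitz, $\lvert\bar U(x,y)\rvert\le L\,(\norm x+m)\,(\norm y+m)$. Up to a constant factor, $f_N(x)$ equals
\[
  \exp\Bigl(-\frac1{N-1}\sum_{i<j}\bar U(x^i,x^j)\Bigr)\le\prod_{i=1}^N\exp\Bigl(\frac L2\,(\norm{x^i}+m)^2\Bigr)\,.
\]
As $L<1/C$, Herbst's bound shows that each factor on the right, times any polynomial, is $\pi$-integrable. Since $\nabla\log f_N$ grows at most linearly, dominated convergence gives the last claim.
\end{proof}

The second lemma is a variant of Miclo's trick (see~\cite{BGMZ}), with a sup-convolution in place of Gaussian smoothing. Bounds of this kind are known; we include the proof for completeness.

\begin{lemma}\label{lem:one-particle}
If $\varphi:\R^n\to\R$ is $\ell$-Lipschitz and $\eta\propto\exp(-\frac\alpha2\norm\cdot^2-\varphi)$ with $\alpha>0$, then $\CLSI(\eta)\le\frac2\alpha\exp(\ell^2/\alpha)$.
\end{lemma}

\begin{proof}
Let $\tilde\varphi(x)\deq\sup_z\{\varphi(z)-\frac\alpha4\norm{x-z}^2\}$. Then $0\le\tilde\varphi-\varphi\le\sup_{t\ge0}\{\ell t-\frac\alpha4t^2\}=\ell^2/\alpha$. The function $\tilde\varphi+\frac\alpha4\norm\cdot^2$ is a supremum of affine functions, so $\tilde\varphi+\frac\alpha2\norm\cdot^2$ is $\frac\alpha2$-strongly convex. The Bakry--\'Emery and Holley--Stroock criteria give the claim.
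\end{proof}

\end{document}
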